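\documentclass[prd,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The critical order of perturbative QCD predictions under the principle of minimum sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle of minimum sensitivity (PMS) fixes the renormalization scale and all scheme-dependent $\{\beta_{m\geq2}\}$-terms of a perturbative QCD (pQCD) approximant. Four-loop studies suggest that it becomes reliable once enough orders are included. We analyze the exact PMS equations at arbitrary order $n$ and finite energy $Q$. For a convergent series we prove that the PMS predictions converge geometrically to the exact value at sufficiently high energy. For a series with renormalon growth we prove that there is a sharp critical order, $n_*=e|k|\ln(Q^2/\Lambda^2)$, where $k$ is the position of the leading renormalon. Below $n_*$ the perturbative PMS solution exists, is unique, and agrees with the effective-charge prediction up to terms exponentially small in $n$. Above $n_*$ it ceases to exist, exceeds any prescribed bound, or stops running, with $|d\ln R_n/d\ln Q^2|=O(n^{-9/5})$. Thus the ``induced convergence'' found when only the scale is optimized is lost, on the perturbative branch, when the scheme is optimized as well.
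\end{abstract}

\maketitle

\section{Introduction}

A normalized observable of massless QCD, such as the correction to $e^+e^-\to{\rm hadrons}$ or to the hadronic $\tau$ width, has the N$^n$LO approximant
\begin{equation}
R_n=R(a),\qquad R(x)=x(1+r_1x+\dots+r_nx^n),
\end{equation}
where $a=\alpha_s(\mu)/\pi$. Truncation breaks renormalization group (RG) invariance, so $R_n$ depends on the scale $\mu$ and on the scheme. Proposals for fixing them include the effective-charge (ECH) method~\cite{Grunberg}, the principle of maximum conformality~\cite{PMC}, and the principle of minimum sensitivity (PMS)~\cite{S81}. The PMS requires $R_n$ to be stationary in all scale and scheme parameters.

Ma and Wu~\cite{MaWu} studied the two observables above up to $n=3$. They found that the dependence on the $\{\beta_{m\geq2}\}$-terms decreases slowly with the order, and that the PMS removes it. They concluded that the PMS should be reliable when enough orders are included, and practical for series with good convergence (see also Ref.~\cite{Ma15}). In this paper we determine for which orders that is true.

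Earlier work points in opposite directions. Stevenson~\cite{S84} showed in a toy model that optimizing the scale can turn a factorially divergent series into a convergent sequence. Van Acoleyen and Verschelde~\cite{VV} extended this ``induced convergence'' to the large-$\beta_0$ limit, with a modified criterion when infrared renormalons are present. Neither analysis optimizes the $\{\beta_{m\geq2}\}$-terms. Maxwell~\cite{Maxwell}, on the other hand, reported a proof that the PMS has a finite limit if and only if the series converges in the schemes with $\beta_{m\geq2}=0$.\footnote{We have seen only the abstract of Ref.~\cite{Maxwell} and cannot compare the arguments. Nothing below relies on it.} Convergence for divergent series has nevertheless been treated as an open conjecture~\cite{S13}, and it is still advocated~\cite{S24}.

Some tools for arbitrary order exist. The PMS equations are known at leading order in $a$~\cite{Pennington}, and they have been solved for the $r_m$ in terms of the optimized $\beta$-function~\cite{S13}. At an infrared fixed point they reduce to one differential ``master equation,'' which has been applied to the Banks-Zaks limit, where renormalons are absent~\cite{S16}.

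We extend that master equation to finite $Q$ and use it to obtain bounds that are uniform in $n$. The qualitative distinction between convergent and divergent series is Maxwell's. The new results are the existence of the solution with an error bound at every admissible order (Theorem 1), and the exact leading-order location of the breakdown, with the behavior on both sides of it (Theorem 2).

We first fix the conventions for the RG equation. At the N$^n$LO level it reads
\begin{equation}
\mu^2\frac{da}{d\mu^2}=-\frac{\beta_0}{4}a^2B(a),\qquad B(x)=1+cx+c_2x^2+\dots+c_nx^n,
\end{equation}
with $c_m=\beta_m/(4^m\beta_0)$ and $c=c_1$. Its solution is~\cite{S81,S16}
\begin{equation}
\frac{\beta_0}{4}\ln\frac{\mu^2}{\tilde\Lambda^2}=K(a),\qquad
K(a)=\frac1a+c\ln|ca|-\int_0^a\frac{dx}{x^2}\left[\frac1{B(x)}-1+cx\right]. \label{K}
\end{equation}
We always require $n\geq2$, $a>0$, and $B>0$ on $[0,a]$, so that Eq.~(\ref{K}) makes sense.

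\section{The PMS equations at arbitrary order}

The scheme parameters may be taken to be $r_1,c_2,\dots,c_n$. The only $Q$-dependent RG invariant, called $\rho_1$ in Ref.~\cite{MaWu}, is
\begin{equation}
L=K(a)-r_1\equiv\frac{\beta_0}{4}\ln\frac{Q^2}{\Lambda^2}. \label{L}
\end{equation}
The other invariants are the coefficients $\rho_1=c,\rho_2,\rho_3,\dots$ of the ECH $\beta$-function~\cite{Grunberg,S13}. Let $F_n$ be the function $K$ with $c_j$ replaced by $\rho_j$. The ECH prediction is the solution $y$ of $F_n(y)=L$.

We write $f_m$ or $[f]_m$ for the coefficient of $u^m$ in a series $f$, and $T_k[f]$ for its truncation after $u^k$. With $\varepsilon_j=\rho_ja^j$, define
\begin{equation}
b(u)=B(au),\quad P(u)=\frac{R(au)}{au},\quad s=(uP)',\quad
\psi=\sum_{j=1}^n\varepsilon_j(uP)^j,\quad q=P^2(1+\psi),\quad \lambda=b(1)s(1).
\end{equation}
The definition of the $\rho_j$ is then
\begin{equation}
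bs=q\pmod{u^{n+1}}, \label{inv}
\end{equation}
or equivalently $F_n(R(x))=K(x)-r_1+O(x^n)$. Equation (\ref{L}) becomes
\begin{equation}
aL=1+\varepsilon_1\ln|\varepsilon_1|-P_1-\int_0^1\frac{du}{u^2}\left[\frac1b-1+\varepsilon_1u\right]. \label{aL}
\end{equation}

Now vary the scheme and $L$, and put $\varphi=\delta K(x)-\delta r_1$. Since $B^2\,d\varphi/dx=\delta B/x^2$, the allowed $\varphi$ are those for which $b^2\varphi'$ is a polynomial in $u=x/a$ of degree at most $n-2$. Equation (\ref{inv}) gives $\delta R=-a^2u^2T_{n-1}[q\varphi]$, and Eq.~(\ref{L}) gives $\delta a=a^2b(1)[\varphi(1)-\delta L]$. Hence
\begin{equation}
\delta R_n=a^2\left\{\lambda\varphi(1)-T_{n-1}[q\varphi](1)-\lambda\,\delta L\right\}.
\end{equation}
Every power series agrees modulo $u^n$ with exactly one allowed $\varphi$. The PMS equations of Refs.~\cite{S81,S13} are therefore equivalent to
\begin{equation}
T_{n-1}[q\varphi](1)=\lambda\left\{\varphi(0)+\int_0^1\frac{T_{n-2}[b^2\varphi']}{b^2}\,du\right\}
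\quad\text{for every power series }\varphi. \label{PMS}
\end{equation}
Along any differentiable family of solutions,
\begin{equation}
dR_n=-a^2\lambda\,dL. \label{slope}
\end{equation}
We use three choices of $\varphi$.

(i) The basis $\varphi=u^{j-1}/b$, $1\leq j\leq n$, gives the complete set of equations
\begin{equation}
\sum_{m=n+1-j}^n\left[s_m+\lambda(m-j+1)b_m\int_0^1\frac{u^{m+j-2}}{b^2}\,du\right]=0. \label{tail}
\end{equation}

(ii) For $\varphi=u^j$, put $\bar q_k=q_0+\dots+q_k$ and introduce the moments
\begin{equation}
M_i=\lambda(n-1)\int_0^1\frac{u^{n-2-i}}{b^2}\,du,\qquad M(u)=\sum_{i=0}^{n-2}M_iu^i. \label{mom}
\end{equation}
The cases $j=0$ and $j=n-1-k$ give
\begin{equation}
\lambda=\bar q_{n-1},\qquad [b^2M]_k=\frac{n-1}{n-1-k}\,\bar q_k\quad(0\leq k\leq n-2). \label{master}
\end{equation}
This is the master equation at finite $Q$. Its second part can be written as
\[
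s=(1-u)\left[Mb-\frac{u(2Mb'+M'b)}{n-1}\right]\pmod{u^{n-1}},
\]
and setting all $M_i=1$ reproduces the fixed-point equation of Ref.~\cite{S16}.

The case $k=0$ says $M_0=1$. Thus $\lambda>0$ and $s(1)>0$, and $M_i$ is the average of $u^{-i}$ in a probability measure on $[0,1]$. This positivity drives the proof of Theorem 2. With $H=(1-u)M$, Eqs.~(\ref{inv}) and (\ref{master}) give, modulo $u^{n-1}$,
\begin{equation}
b=\sqrt{Z/H},\qquad s=W\sqrt H,\qquad W=q/\sqrt Z, \label{root}
\end{equation}
where $Z_0=1$ and
\begin{equation}
Z_k=\frac{(n-1)\,q_k}{n-1-k}+\frac{(n-1)\,\bar q_{k-1}}{(n-1-k)(n-k)}\qquad(1\leq k\leq n-2). \label{Z}
\end{equation}

(iii) Take $\varphi=1/(ub)-1/(uP)$. Then $\varphi(0)=P_1-\varepsilon_1$. To the orders needed, $q\varphi=[s-P(1+\psi)]/u$ and $b^2\varphi'=(b\psi-ub')/u^2$. Integration by parts gives
\[
-\int_0^1\frac{b'-\varepsilon_1}{ub^2}\,du=\frac1{b(1)}+\varepsilon_1-1+\int_0^1\frac{du}{u^2}\left[\frac1b-1+\frac{\varepsilon_1u}{b^2}\right].
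\]
Using Eq.~(\ref{aL}) we obtain the sum rule
\begin{equation}
T_n[P(1+\psi)](1)=\lambda\left\{aL-\varepsilon_1\ln|\varepsilon_1|-\varepsilon_1\int_0^1\left(\frac1{b^2}-1\right)\frac{du}u\right\}
-\frac1{n-1}\sum_{k=2}^n[b\psi]_kM_{n-k}. \label{sum}
\end{equation}

We shall also need Kaluza's theorem~\cite{Kaluza}. If $f_0=1,f_1,\dots,f_N$ are positive and log-convex, meaning $f_i^2\leq f_{i-1}f_{i+1}$, then $1/f=1-\sum_{i\geq1}p_iu^i$ with $0\leq p_i\leq f_i$ for $i\leq N$.

\section{The PMS predictions for convergent and divergent series}

\noindent{\bf Case I: series with small terms.} The first result assumes only that the terms kept at order $n$ are small.

\medskip
\noindent{\bf Theorem 1.} {\it Fix $1<\omega<\Omega$ and let $E=E_n(a)=\sum_{j=1}^n|\rho_j|(\Omega a)^j$. There are positive constants $E_*$ and $C$, depending only on $\omega$ and $\Omega$, with the following property. For every $n$, on the interval of $a$ where $E\leq E_*$, the PMS equations have an analytic family of solutions with
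\begin{equation}
\left|\frac{R_n}a-1\right|+|\lambda-1|+\big|aL-1-ca\ln|ca|\big|\leq CE,\qquad
|F_n(R_n)-L|\leq\frac{CE}{a}\,\omega^{-n}. \label{th1}
\end{equation}
Along it $L$ decreases strictly from $+\infty$ as $a$ increases. It is the only continuous family for which $c_ma^m$ and $r_ma^m$ tend to zero as $a\to0$.}

\medskip
We call this family the perturbative solution.

\medskip
\noindent{\it Proof.} Put $\sigma=(\Omega/\omega)^{1/3}$ and $\|f\|=\sum_{m\leq n}|f_m|(\sigma\omega)^m$. Fix $a_0$, let $E=E_n(a_0)$, and allow complex $|a|\leq\sigma a_0$. As unknowns take $X=(\eta,\nu)$, defined for $1\leq m\leq n$ by
\[
b_m=\eta_m+(m-1)v_m,\qquad s_m=\eta_m-(m+1)v_m,\qquad v_m=\frac{\nu_m}{n+1-m}.
\]
Let $f^+=(b+s)/2-1$ and $f^-=(b-s)/2$. Then $f^+_m=\eta_m-v_m$, $f^-_m=mv_m$ and $P_m=\eta_m/(m+1)-v_m$. Equation (\ref{inv}) becomes
\begin{equation}
\eta_m=\frac{m+1}{2m}\left[P^2\psi+(P-1)^2-(f^+)^2+(f^-)^2\right]_m. \label{eta}
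\end{equation}
For $i+k\leq n$ we have $ik\leq(n+1-k)(n+1-i)$, so $\|(f^-)^2\|\leq\|\nu\|^2$. For small $\|X\|$ we have $\|P\|\leq\sigma$ and hence $\|\psi\|\leq E$. The right side of Eq.~(\ref{eta}) thus has norm at most $C(E+\|X\|^2)$.

Define $z_i$ by $(n+i)\lambda\int_0^1u^{n+i-1}b^{-2}du=1+2z_i/n$. Integration by parts gives
\[
z_i=-\frac{nf^-(1)}{b(1)}+n\lambda\int_0^1\frac{u^{n+i}b'}{b^3}\,du.
\]
Since $n\leq m(n+1-m)$, we have $n|f^-(1)|\leq\sum m^2|\nu_m|\leq C\|X\|$. Also $b-1$, $s-1$ and $b'$ are $O(\|X\|)$ on $[0,1]$. Therefore $|z_i|\leq C\|X\|$ for all $i\geq0$.

With $k=n+1-j$, Eq.~(\ref{tail}) takes the form
\begin{equation}
j\sum_{m=k}^n\frac{n\,f^-_m}{n+m-k}=\sum_{m=k}^n\frac{nm\,\eta_m+z_{m-k}(m-j+1)b_m}{n+m-k}. \label{nu}
\end{equation}
The right side is bounded by $\sum_{m\geq k}mY_m$, where $Y_m=|\eta_m|+C\|X\|(|\eta_m|+|\nu_m|)$. The triangular kernel $n/(n+i)$ on the left is log-convex, so by Kaluza's theorem its inverse has entries of modulus at most one. Using $j/(j-i)\leq1+i$ for $i<j$, and $m/k\leq1+m-k$, the solution $\nu_k=jf^-_k/k$ obeys
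\[
|\nu_k|\leq\sum_{m\geq k}(1+m-k)^3\,Y_m.
\]
Its norm is at most $C\|Y\|$, because $\sum_i(1+i)^3(\sigma\omega)^{-i}$ converges.

Substitute Eq.~(\ref{eta}) into the term $nm\eta_m$ of Eq.~(\ref{nu}). The PMS equations become $X={\cal M}(X,a)$, where ${\cal M}$ is holomorphic and $\|{\cal M}\|\leq C(E+\|X\|^2)$ on a ball of $n$-independent radius. For small $E_*$, Cauchy's estimate makes ${\cal M}$ a contraction on a smaller such ball. Its unique fixed point there is analytic in $a$, is real for real $a$, and satisfies $\|X\|\leq CE$.

Taking $a=a_0$ proves the first bound in Eq.~(\ref{th1}) and the uniqueness. Cauchy's estimate in $a$ gives $dR_n/da=1+O(E)$, so $L$ decreases by Eq.~(\ref{slope}). Finally, integrating the derivative of $F_n(R(x))-K(x)+r_1$ gives
\[
F_n(R_n)-L=\frac1a\int_0^1\frac{q-bs}{u^2bq}\,du.
\]
For $|u|\leq\omega$ the functions $b$, $s$ and $q$ are $1+O(E)$. By Eq.~(\ref{inv}) and Schwarz's lemma, $|q-bs|\leq CE|u/\omega|^{n+1}$. This proves the second bound. $\square$

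\medskip
Suppose that $\sum\rho_jy^j$ has a nonzero radius of convergence. Then $E_\infty(a)\leq E_*$ on a fixed interval, so the perturbative solution exists at all orders above a fixed energy. There $F_\infty(R_n)-F_n(R_n)=O(\omega^{-n}/a)$ and $|F_\infty'|\geq1/(Ca^2)$. Hence
\begin{equation}
|R_n-R_{\rm exact}|\leq Ca\,\omega^{-n},\qquad F_\infty(R_{\rm exact})=L.
\end{equation}
This proves the expectation of Ref.~\cite{MaWu} for convergent series, with a geometric rate.

\bigskip
\noindent{\bf Case II: series with renormalon growth.} We now assume that
\begin{equation}
\frac{m\,\rho_{m-1}}{\rho_m}=t_0+O(1/m)\qquad(m\to\infty) \label{ren}
\end{equation}
for a real $t_0\neq0$ of either sign. This is the behavior expected from a leading renormalon at $t_0=4k/\beta_0$, with $k=-1$ for the first ultraviolet renormalon~\cite{Beneke}. The coefficient $c$ and any finite number of the $\rho_j$ are arbitrary. Define the critical order
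\begin{equation}
n_*=e|t_0|L=e|k|\ln\frac{Q^2}{\Lambda^2}.
\end{equation}
It is $e$ times the order of the smallest term of the series.

A {\it continuation down to $L_0$} is a continuous, piecewise $C^1$ family of PMS solutions, parametrized by $L\in[L_0,\infty)$, that equals the perturbative solution at large $L$.

\medskip
\noindent{\bf Theorem 2.} {\it Assume Eq.~(\ref{ren}), and fix $0<\vartheta<1$ and $R_{\max}>0$.

(a) For large $L$ the perturbative solution exists at all orders $n\leq(1-\vartheta)n_*$. Uniformly in these $n$, as $L\to\infty$,
\[
LR_n\to1,\qquad -L\,\frac{d\ln R_n}{dL}\to1,\qquad F_n(R_n)-L=O(\omega^{-n}),
\]
for any fixed $\omega$ with $1<\omega<1/(1-\vartheta)$.

(b) There is an $n_0$ such that the following holds whenever $L>0$ and $n\geq\max\{n_0,(1+\vartheta)n_*\}$. Every continuation down to $L$ with $R_n(L)\leq R_{\max}$ satisfies
\begin{equation}
0<-\frac{d\ln R_n}{dL}\leq n^{-9/5}. \label{th2}
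\end{equation}}

Thus $-L\,d\ln R_n/dL$ drops from its correct value $1$ to $O(n^{-4/5})$ as $n$ passes $n_*$, unless the solution is lost or exceeds $R_{\max}$. In particular, suppose that the $R_n$, or a subsequence, converge to a finite limit on an interval of energies above $\Lambda$. Then that limit is independent of $Q$.

The reason can be seen in Eq.~(\ref{root}). Induced convergence uses $R(x)\simeq x/(1-r_1x)$ and $B\simeq1$ with $r_1a\to1$, so that $s/b$ has a double pole. Stationarity in the $c_m$ instead ties $s/b$ to $H$, which is an average of simple poles.

\medskip
\noindent{\it Proof of (a).} Equation (\ref{ren}) implies $|\rho_j|\leq Cj^{C}(j/e|t_0|)^j$. Choose $\Omega>\omega$ and $\vartheta'>0$ with $x=\Omega(1+\vartheta')(1-\vartheta)<1$. For $a\leq(1+\vartheta')/L$ we get $E_n(a)\leq(C/L)\sum_jj^{C+1}x^{j-1}=O(1/L)$. The statement follows from Theorem 1 and Eq.~(\ref{slope}). $\square$

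\medskip
\noindent{\it Proof of (b).} Call the endpoint $L_0$ and put $R_0=R_n(L_0)$. The symbols $\lesssim$, $O$ and $o$ refer to $n\to\infty$. They depend only on $\{\rho_j\}$, $\vartheta$ and $R_{\max}$.

Apply Theorem 1 with $\omega=2$ and $\Omega=4$. For $a\leq|t_0|/4n$ we have $E=O(1/n)$. By local uniqueness, the continuation equals the perturbative solution for all $L\geq L_s=8n/|t_0|$. Equation (\ref{slope}) then gives $1/n\lesssim R_n(L)\leq R_0\leq R_{\max}$ on $[L_0,L_s]$. Set
\[
\ell=\ln n,\qquad D=n^{2.1}R_0,\qquad \zeta=(D\ell)^{-1/n},\qquad \delta=\ell^3/n,\qquad w_i=\min\{1,(n-1-i)\ell/n\}.
\]
Thus $n^{1.1}\lesssim D\lesssim n^{2.1}$, and $1-\zeta$ is of order $\ell/n$. We use four norms:
\begin{align*}
\|f\|_0&=\sum_{i\leq n}|f_i|\zeta^i, & \|f\|_1&=\sum_{i\leq n-2}|f_i|\zeta^iw_i,\\
\|f\|_2&=\sum_{i\leq n}|f_i|\zeta^i\ln(n+3-i), & \|f\|_3&=\sum_{i\leq n-2}|f_i|\zeta^i\,\frac{\ln(n+3-i)}{i+1}.
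\end{align*}
The factors multiplying $\zeta^i$ do not increase with $i$, and $w_i=1$ for $i\leq3n/4$. In every term of a truncated product one index is at most $n/2$. Hence $\|\cdot\|_0$ and $\|\cdot\|_1$ are submultiplicative, and
\begin{equation}
\|f\tilde f\|_2\leq\|f\|_2\|\tilde f\|_0,\qquad \|f\tilde f\|_3\leq\|f\|_3\|\tilde f\|_1+\|f\|_1\|\tilde f\|_3. \label{prod}
\end{equation}
Define also
\begin{equation}
\Phi(f)=\sum_{i\leq n-2}\frac{n-1-i}{n-1}f_i,\qquad
\Xi=\Phi(H)=\frac1{n-1}\sum_{i\leq n-2}M_i=\lambda\int_0^1\frac{1-u^{n-1}}{1-u}\,\frac{du}{b^2}. \label{Xi}
\end{equation}

We claim that throughout $[L_0,L_s]$
\begin{equation}
\Xi\leq D,\qquad |\varepsilon_n|\leq n^3,\qquad \|P-1\|_2+\|q-1\|_2\leq\ell^{-3/2}. \label{boot}
\end{equation}
At $L_s$ the three left sides are $O(\ell)$, $o(1)$ and $O(\ell/n)$. By continuity it suffices to show that the inequalities (\ref{boot}) imply their strict versions. We do so in six steps. Note first that Eqs.~(\ref{ren}) and (\ref{boot}) give
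\begin{equation}
a\leq n^{3/n}a_*,\qquad a_*\equiv|\rho_n|^{-1/n}=\frac{e|t_0|}n\,[1+o(1)]. \label{astar}
\end{equation}

\medskip
\noindent{\it Step 1: the moments.} The $M_i$ are increasing and log-convex. Hence $H_i=M_i-M_{i-1}$ is nonnegative and increasing for $1\leq i\leq n-2$. Let $h=\lceil n/\ell\rceil$, $i_0=n-1-h$ and $i_1=i_0-h$, so that $\zeta^{-h}=O(1)$. From $\Xi\leq D$ we get $M_{i_0}\leq\zeta^{-n}$. Log-convexity and $H_i\leq M_{i+h}/h$ then give
\begin{equation}
M_i\lesssim\zeta^{-i}\ \ (i\leq i_0),\qquad H_i\lesssim\frac\ell n\,\zeta^{-i}\ \ (1\leq i\leq i_1),\qquad
H_k\leq[1+o(1)]\frac{\ln D}n\ \ (1\leq k\leq\ell^2). \label{Hb}
\end{equation}
The last bound uses $\ln(M_k/M_{k-1})\leq(\ln M_{i_0})/(i_0-k+1)$. Treating the remaining indices with $\Xi\leq D$, we find for all $i\leq n-2$
\begin{equation}
\sum_{k\leq i}M_k\lesssim\zeta^{-i}\min\{i+1,n/\ell\},\qquad \|H\|_1\lesssim\ell. \label{Msum}
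\end{equation}

By Kaluza's theorem $1/M=1-\sum p_iu^i$ with $p_i\geq0$ and $p_1=M_1\geq1$. Hence, through order $n-2$, $1/H=1-\kappa$ with $\kappa_i=p_1+\dots+p_i-1\geq0$. It follows that
\[
H=\sum_{k\geq0}\kappa^k,\qquad \sqrt H=\sum_{k\geq0}4^{-k}\binom{2k}k\kappa^k.
\]
So $\sqrt H$ has nonnegative coefficients, and $H$ majorizes both $H^{1/2}$ and $H^{-1/2}$ coefficientwise. Since $(n-1)\Phi(u^jH)=\sum_{k\leq n-2-j}M_k$, Eq.~(\ref{Msum}) gives
\begin{equation}
\Phi(u^jH)\lesssim D\zeta^jw_j. \label{upper}
\end{equation}

For a lower bound take $x=\zeta n^{-C'/n}$ with $C'$ a large constant. Equation (\ref{Hb}) and $M_{n-2}\leq nD$ give $\sum_{i=1}^{n-2}H_ix^i\leq1/2$, so $\Phi(\kappa^k)\leq x^{-n}2^{-k}$. Thus for some $k_0=O(\ell)$ the terms with $k>k_0$ contribute at most $1$ to $\Xi$. Since $4^{-k}\binom{2k}k\geq1/(2\sqrt{k_0})$ for $k\leq k_0$,
\begin{equation}
\Xi\lesssim1+\sqrt\ell\;\Phi(\sqrt H). \label{lower}
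\end{equation}

\medskip
\noindent{\it Step 2: the $\beta$-function.} In Eq.~(\ref{Z}) write $\bar q_{k-1}=1+\sum_{1\leq m<k}q_m$. Splitting the sum over $k$ at $n/2$ shows that the term $1$ contributes $O(1/\ell)$ to $\|Z-1\|_1$ and $O(\ell^2/n+\zeta^{n/2})$ to $\|Z-1\|_3$. For the terms containing $q_m$ we use $w_k\leq(n-1-k)\ell/n$, $(k+1)(n-1-k)\geq n-1$, and
\[
\sum_{k=m+1}^{n-2}\frac1{n-k}\leq\ln(n-m),\qquad \sum_{k=1}^{n-2}\frac{n\ln(n+3-k)}{(k+1)(n-1-k)(n-k)}\lesssim1.
\]
The result, valid for any series $q$ with $q_0=1$, is
\begin{equation}
\|Z-1\|_1\lesssim\ell^{-1}+\ell\,\|q-1\|_2,\qquad \|Z-1\|_3\lesssim\ell^{-2}+\|q-1\|_2. \label{Zb}
\end{equation}

In particular $\|Z-1\|_1\lesssim\ell^{-1/2}$, and Eq.~(\ref{root}) gives $\|W\|_1\lesssim1$ and $\|b\|_1,\|s\|_1\lesssim\ell$. Therefore $\sum_{i\leq n-2}|b_i|\zeta^i\lesssim n$, while Eq.~(\ref{boot}) gives $\|s\|_0\lesssim n$. Solving Eq.~(\ref{inv}) for $b_{n-1}$ and then for $b_n$ costs a factor $\ell$ each time, so $\|b\|_0\lesssim n\ell^2$.

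At the radius $1-\delta\leq\zeta e^{-\delta/2}$, the terms of $b$ beyond order $n/2$ are suppressed by $e^{-\ell^3/4}$. For the others we use Eq.~(\ref{root}) and $\sum_{1\leq i\leq n/2}H_i(1-\delta)^i\lesssim\ell^{-2}$. Thus
\begin{equation}
\sum_{i\geq1}|b_i|(1-\delta)^i=o(1). \label{flat}
\end{equation}
Splitting the integral in Eq.~(\ref{Xi}) at $1-\delta$ now gives
\begin{equation}
\lambda\lesssim D/\ell,\qquad \lambda\int_{1-\delta}^1\frac{du}{b^2}\lesssim\delta D. \label{lam}
\end{equation}
By Eqs.~(\ref{aL}) and (\ref{flat}), $1-aL=\int_{1-\delta}^1du/(u^2b)+o(1)$. If this is bounded below by a positive constant, the Cauchy-Schwarz inequality gives $\int_{1-\delta}^1b^{-2}du\gtrsim1/\delta$. Hence
\begin{equation}
\lambda\lesssim\delta^2D\qquad\text{whenever}\quad aL\leq1-\vartheta/3. \label{pinch}
\end{equation}

\medskip
\noindent{\it Step 3: the factorial terms.} Split $\psi=\psi^{\rm lo}+\psi^{\rm hi}$ into the terms with $j\leq3n/4$ and $j>3n/4$. In the first range Eq.~(\ref{astar}) gives $|\varepsilon_j|\lesssim a\,j^C(0.8)^j$, so $\|\psi^{\rm lo}\|_0\lesssim a$.

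We next bound the low coefficients of $P$ by induction. Let $k\leq\ell^2$, and suppose $|P_i|\leq2\ell/n$ for $1\leq i<k$. Then $q_k=2P_k+O(1/n)$ and $Z_k=q_k[1+O(k/n)]+O(1/n)$. The nonlinear terms of $s=q\sqrt{H/Z}$ at order $k$ are $O(\ell^6/n^2)$. So $(k+1)P_k=H_k/2+q_k-Z_k/2+O(1/n)$, and Eq.~(\ref{Hb}) yields
\begin{equation}
|P_k|\leq[1+o(1)]\frac{\ln D}{2nk}\qquad(1\leq k\leq\ell^2), \label{low}
\end{equation}
which closes the induction. For larger $k$ we have $|P_k|\leq\zeta^{-k}$. Thus $\hat P(x)=\sum_{k\geq1}|P_k|x^k$ satisfies
\begin{equation}
n\hat P(x)\leq\left[\tfrac12+o(1)\right]\ln D\,\ln\frac1{1-x}+o(1)\qquad(0\leq x\leq2/3). \label{Phat}
\end{equation}

Suppose first that $a\geq a_*$, and define
\[
\xi=\frac{t_0}{na},\qquad g=\varepsilon_nP(\xi)^n.
\]
Then $|\xi|=1/e+o(1)$. Since $-\frac12\ln(1-1/e)=0.2293\ldots$, we have $[1+\hat P(|\xi|)]^{n+2}\leq D^{0.23}$ and
\begin{equation}
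|\varepsilon_n|\leq D^{0.23}|g|. \label{eg}
\end{equation}
For $k=0,1,2$ consider
\[
[P^k\psi^{\rm hi}]_{n-d}=\sum_{i\geq0,\ d+i<n/4}\varepsilon_{n-d-i}\,[P^{n-d-i+k}]_i.
\]
Equation (\ref{ren}) gives $|\varepsilon_{n-t}|\leq2^{-t}|\varepsilon_n|$ for $t<n/4$, because $4/3e<1/2$. It also gives $\varepsilon_{n-t}=\varepsilon_n\xi^t[1+O(\ell^4/n)]$ for $t\leq\ell^2$. By Eq.~(\ref{Phat}) at $x=2/3$, the terms with $d+i>\ell^2$ total at most $n^{O(1)}(3/4)^{\ell^2}$.

In the other terms replace $\varepsilon_{n-d-i}$ by $\varepsilon_n\xi^{d+i}$, and replace the power of $P$ by $P^n$. The second change is majorized by $(1+\hat P)^{n+2}-(1+\hat P)^{n-\lfloor\ell^2\rfloor}$. Both errors are $O(|\varepsilon_n\xi^d|D^{0.23}\ell^4/n)$. This is $o(g\xi^d)$ by Eq.~(\ref{eg}), because $D^{0.46}\lesssim n^{0.966}$. Summing over $i$ gives
\begin{equation}
\sum_{d=0}^n\left|[P^k\psi^{\rm hi}]_{n-d}-g\xi^d\right|\zeta^{-d}\ln(d+3)=o(g)+O(\Delta),\qquad
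\Delta=D^{1/4}\min\{1,(a/a_*)^{n/2}\}. \label{hi}
\end{equation}

For $a<a_*$ we set $g=\xi=0$. Each $\varepsilon_j$ in $\psi^{\rm hi}$ is then at most $(a/a_*)^{n/2}$ times its size at $a_*$. The same majorization shows that Eq.~(\ref{hi}) still holds.

\medskip
\noindent{\it Step 4: the sum rule.} The left side of Eq.~(\ref{sum}) equals $P(1)+g/(1-\xi)+o(g)+O(aD\ell+\Delta)$. By Eqs.~(\ref{flat}) and (\ref{lam}), and since $aL=O(1)$, the first term on the right is $O(\lambda+aD)$.

The last term is a sum of products $b_i\psi_jM_k/(n-1)$ with $i+j+k=n$. If $i>3n/4$ we use $\|b\|_0\lesssim n\ell^2$ and $M_k\zeta^k\lesssim1$. Otherwise we use $\|b\|_1\lesssim\ell$ and $M_k\zeta^k\lesssim n$. So $\psi^{\rm lo}$ contributes $O(aD\ell^3)$. For $\psi^{\rm hi}$ both $i$ and $k$ are below $n/4$, and the contribution is $O(\ell(|g|+\Delta)/n)$. Therefore
\begin{equation}
P(1)+[1+o(1)]\frac g{1-\xi}=O(\lambda+aD\ell^3+\Delta). \label{vir}
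\end{equation}

If $a\geq n^{-1.05}$, then $0<nP(1)\leq nR_0/a\leq Dn^{-0.05}$, and Eqs.~(\ref{lam}) and (\ref{vir}) bound $g$. If $a<n^{-1.05}$, then $g=0$, $\Delta$ is negligible and $aL=o(1)$, so Eqs.~(\ref{pinch}) and (\ref{vir}) bound $P(1)$. In both cases
\begin{equation}
nP(1)+|g|\lesssim D/\ell. \label{Pg}
\end{equation}
Equation (\ref{eg}) now gives $|\varepsilon_n|\lesssim D^{1.23}\lesssim n^{2.6}$. The second inequality in (\ref{boot}) is strict.

\medskip
\noindent{\it Step 5: the coefficients.} Write $q-1=2(P-1)+{\cal E}$ with ${\cal E}=(P-1)^2+P^2\psi$. Steps 3 and 4 give
\[
\|{\cal E}\|_2\lesssim\ell^{-3}+a\ell+\frac{|g|+\Delta}{D\ell}\lesssim\ell^{-2}.
\]

We next show that $\|(\sqrt H-1)W\|_3\lesssim\ell^{-2}$. The coefficients of $\sqrt H-1$ with $i\leq i_1$ contribute $O(\ell^3/n)$. This follows from Eq.~(\ref{Hb}), $\|W\|_1\lesssim1$, and $\sum_{m=k+1}^{n-2}1/(m+1)\lesssim\ell w_k$. For $i>i_1$ we have $\zeta^i\lesssim1/(D\ell)$, and Eqs.~(\ref{flat}) and (\ref{lam}) give
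\[
H_i=\lambda(n-1)\int_0^1\frac{u^{n-2-i}(1-u)}{b^2}\,du\lesssim\frac{nD}{\ell\,(n-1-i)^2}+n\delta^2D.
\]
These coefficients have $\|\cdot\|_3$-norm $O(\ell^{-2})$. They multiply only coefficients $W_k$ with $w_k=1$, which proves the bound.

By Eqs.~(\ref{prod}) and (\ref{Zb}), the terms of $W$ that are nonlinear in $q-1$ and $Z-1$ have $\|\cdot\|_3$-norm $O(\ell^{-1/2}\ell^{-3/2})$. Thus $\|s-q+(Z-1)/2\|_3\lesssim\ell^{-2}$. Insert Eq.~(\ref{Z}), and use Eq.~(\ref{Zb}) for the part due to $1+{\cal E}$. With $\Pi_m=P_1+\dots+P_m$ we obtain, for $1\leq m\leq n-2$,
\[
(m+1)P_m=2P_m-\frac{(n-1)P_m}{n-1-m}-\frac{(n-1)\Pi_{m-1}}{(n-1-m)(n-m)}+{\cal E}'_m,\qquad \|{\cal E}'\|_3\lesssim\ell^{-2}.
\]
Collecting the terms in $P_m$ gives
\begin{equation}
P_m=-\alpha_m\Pi_{m-1}+{\cal E}''_m,\qquad \alpha_m=\frac{n-1}{m(n-m)^2},\qquad \|{\cal E}''\|_2\lesssim\ell^{-2}. \label{rec}
\end{equation}

So $\Pi_m=(1-\alpha_m)\Pi_{m-1}+{\cal E}''_m$ with $0<\alpha_m<1$, and hence $\zeta^m|\Pi_m|\leq\|{\cal E}''\|_2$. Since $\sum_m\alpha_m\ln(n+3-m)\lesssim1$, Eq.~(\ref{rec}) gives $\|T_{n-2}[P-1]\|_2\lesssim\ell^{-2}$, and $|\Pi_{n-2}|\lesssim D/\ell$.

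The last two coefficients follow from $\lambda=\bar q_{n-1}=1+2\Pi_{n-1}+O(D/\ell)$ and $P(1)=1+\Pi_n$. Using Eqs.~(\ref{lam}) and (\ref{Pg}) we conclude that
\begin{equation}
|P_{n-1}|+|P_n|\lesssim D/\ell,\qquad \|P-1\|_2+\|q-1\|_2\lesssim\ell^{-2}. \label{Pb}
\end{equation}
The third inequality in (\ref{boot}) is strict. Equation (\ref{Zb}) now also gives $\|W-1\|_1\lesssim1/\ell$.

\medskip
\noindent{\it Step 6: positivity.} From $s_m=(m+1)P_m$ and $s(1)>0$,
\begin{equation}
\sum_{m\leq n-2}\frac{n-1-m}{m+1}\,s_m=nP(1)+P_n-s(1)\leq CD/\ell. \label{pos}
\end{equation}
Write $s=\sqrt H+\sqrt H(W-1)$. The first term contributes at least $\Phi(\sqrt H)$ to the left side, since its coefficients are nonnegative.

For the second term, the orders $m>n/2$ contribute $O(D\|W-1\|_1)=O(D/\ell)$ by Eq.~(\ref{upper}). The orders $m\leq n/2$ contribute at most
\[
\|H\|_1\,\|W-1\|_1\,\max_{m\leq n/2}\frac{n\zeta^{-m}}{m+1}\lesssim n+\sqrt{D\ell}=o(D/\ell).
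\]
Hence $\Phi(\sqrt H)\lesssim D/\ell$, and Eq.~(\ref{lower}) gives $\Xi\lesssim D/\sqrt\ell$. The first inequality in (\ref{boot}) is strict, and the claim is proved.

\medskip
We may therefore apply these estimates at $L_0$. There Eq.~(\ref{astar}) and $n\geq(1+\vartheta)n_*$ give $aL_0\leq[1+o(1)]/(1+\vartheta)\leq1-\vartheta/3$. By Eqs.~(\ref{slope}) and (\ref{pinch}),
\[
0<-\frac{dR_n}{dL}=a^2\lambda\lesssim\frac{\delta^2D}{n^2}=\ell^6n^{-1.9}R_0.
\]
This proves Eq.~(\ref{th2}). $\square$

\medskip
The proof also describes the optimal scheme above the critical order. The coupling is $O(1/n)$, as in induced convergence. However, Eq.~(\ref{low}) gives $r_1a=O(\ln n/n)$ instead of $r_1a\to1$. The coupling is small because the optimized $\beta$-function nearly vanishes: Step 2 gives $\min_{[1-\delta,1]}b\lesssim\delta$. This resembles the fixed-point and pinch mechanisms known at low orders for $Q\to0$~\cite{Spinch}, but here it occurs at any energy once the order is high enough.

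For orientation, take the two examples of Ref.~\cite{MaWu} with $|k|=1$ and $L\simeq1/R_3$. For $e^+e^-\to{\rm hadrons}$ at $31.6$ GeV, $R_3=0.0462$ and $\beta_0=23/3$ give $n_*\approx31$. For $\tau$ decays, $R_3=0.204$ and $\beta_0=9$ give $n_*\approx6$. These numbers are only indicative, since Theorem 2 is asymptotic and the $n_0$ supplied by its proof is very large.

\section{Summary}

We have studied the PMS with the scale and all $\{\beta_{m\geq2}\}$-terms optimized, at arbitrary order and without approximating the optimization equations. The master equation (\ref{master}) expresses the optimal scheme through the moments of a positive measure, which gives control of the solution even where the terms of the series are large.

For a convergent series the PMS predictions converge geometrically to the exact value above a fixed energy. For a renormalon series they follow the ECH predictions up to the order $n_*=e|k|\ln(Q^2/\Lambda^2)$. Beyond that order, any bounded continuation of the perturbative solution loses its $Q$-dependence. On this branch, therefore, adding orders cannot make the PMS converge to the Borel sum, to a cut-off Borel integral, or to any other running function.

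The results have three limitations. They concern massless observables whose series begins with the first power of $a$, and for QCD itself the growth law (\ref{ren}) is an assumption. Theorem 2 does not cover PMS solutions that cannot be reached from high energy by lowering $Q$ continuously. It also does not decide whether, for a given observable, the solution above $n_*$ is lost, becomes large, or freezes.

\end{document}
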